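\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}^{+}}
\newcommand{\BdR}{B_{\mathrm{dR}}^{+}}
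\newcommand{\Ast}{\widehat{A_{\mathrm{st}}}}
\newcommand{\Tst}{T_{\mathrm{st}}}
\newcommand{\Tcris}{T_{\mathrm{cris}}}
\newcommand{\Vst}{V_{\mathrm{st}}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bdelta}{\boldsymbol{\delta}}

\title[BREUIL'S CONJECTURE IN THE UNIPOTENT CASE]{A SHORT PROOF OF BREUIL'S CONJECTURE ON LATTICES IN THE UNIPOTENT CASE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime. A theorem of Gao says that unipotent strongly divisible lattices of weight $p-1$ classify the Galois stable lattices in unipotent semi-stable representations with Hodge-Tate weights in $\{0,\ldots,p-1\}$. We give a shorter proof, which is the same for all $p$. One contraction estimate both descends Breuil modules to Kisin modules and compares their Galois lattices. Stability under monodromy comes from a Vandermonde determinant.
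\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and put $W=W(k)$ and $K_0=W[1/p]$. Fix a totally ramified extension $K/K_0$ of finite degree $e$, and write $G_K=\Gal(\overline K/K)$. Semi-stable representations of $G_K$ are described by weakly admissible filtered $(\varphi,N)$-modules. To describe their $G_K$-stable $\Zp$-lattices, Breuil introduced strongly divisible lattices, which are modules over a divided power ring $S$, together with a functor $\Tst$ to Galois lattices.

\begin{conj}[{\cite[Conjecture 2.2.6]{Bre02}}]
The functor $\Tst$, from strongly divisible lattices of weight $r$ to $G_K$-stable lattices in semi-stable representations with Hodge-Tate weights in $\{0,\ldots,r\}$, is
\begin{enumerate}
\item an anti-equivalence if $r<p-1$;
\item an anti-equivalence on unipotent objects if $r=p-1$.
\end{enumerate}
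\end{conj}

After partial results of Breuil and Caruso, part (1) was proved by Liu \cite{Liu08}, using Kisin's modules over $\gS=W[\![u]\!]$ \cite{Kis06}. Part (2) is the main theorem of Gao \cite{Gao13}. Gao's proof passes through a third ring $\Sigma$ between $\gS$ and $S$. It uses Cartier duality, maximal multiplicative submodules, two equivalences of categories modulo $p$, and four successive approximation procedures. It takes the comparison of Galois lattices from \cite{Kis09}. Stability under monodromy is taken from \cite{Liu12} when $p>2$, and needs a different argument when $p=2$. The later treatments that we know of, such as \cite[\S2.3]{CaL}, \cite{Moo} and \cite{DW}, allow more general bases but assume $p\geq3$ and weight less than $p-1$.

In this paper we give a simpler proof of part (2), for all $p$ and $K$ (Theorem \ref{main}). It has two steps.

First, let $\M$ be a Breuil module. We call the $\gS$-span of an $S$-basis a \emph{model} of $\M$. The divided Frobenius turns a model $L$ into another model $L^+$, and a model with $L^+=L$ gives a Kisin module. Unipotency amounts to the Frobenius slopes being less than $p-1$. Under this condition an iterate of $L\mapsto L^+$ is a contraction (Lemma \ref{contraction}), so Banach's theorem supplies the Kisin module. The same lemma, applied to maps $\M\to\Acris$, compares the Galois lattices. The point is to measure the error in a quotient such as $\M/L$, where it obeys a linear recursion. We need neither $\Sigma$, nor duality, nor torsion objects.

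Second, the Galois action on periods is a Taylor series in the monodromy operator $N$. Modulo $\Fil^{p}$ this series has only $p-1$ non-constant terms, and we solve for $N$ using $p-1$ elements of $G_K$. This makes $N$ integral modulo $\Fil^{p-1}$, and the relation $N\varphi=p\varphi N$ removes the remaining denominators. No case distinction for $p=2$ arises.

Several ingredients come from earlier work. The route through Kisin modules is Liu's. The operation $L\mapsto L^+$ is a basis-free form of the approximation step in \cite[Lemma 2.2.2]{CL09} and \cite{Gao13}, and the matrix product in Lemma \ref{contraction} is a variant of the one in Gao's numerical criterion for unipotency. Nilpotence of a divided Frobenius plays a similar role in the theory of windows \cite{Lau10,CaL}. The Taylor formula, Lemma \ref{mu}, and the idea of bounding $N$ by combining the Galois action with Frobenius are due to Liu \cite{Liu08,Liu10,Liu12}. Our finite interpolation replaces his series for the logarithm of a Galois element.

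Apart from standard facts on period rings, we quote Theorem \ref{kisin}, Theorem \ref{breuil}, Proposition \ref{rational} and the theorem of Colmez and Fontaine. These are the foundations of Kisin's and Breuil's theories, on which \cite{Gao13} also rests. None of them involves unipotency or compares integral structures over $\gS$ and $S$. We use no result of \cite{Gao13}.

Section 1 fixes the period rings. Section 2 proves the contraction lemma and its two consequences. Section 3 expresses unipotency by slopes and states the main theorem, which is proved in Section 4.

\medskip
\noindent\textbf{Notations.}
From now on $r=p-1$. We fix a uniformizer $\pi$ of $K$, with minimal polynomial $E=E(u)\in W[u]$, and a compatible system $\underline\pi=(\pi^{1/p^n})_{n\geq0}$. The subgroup of $G_K$ fixing $\underline\pi$ is $G_\infty$. Bases are row vectors, written in boldface, and $\gamma_i(x)=x^i/i!$.

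\section{Review of $p$-adic Hodge theory}

\subsection{Period rings}

Let $R=\varprojlim\mathcal O_{\overline K}/p$, and let $W(R)\subset\Acris\subset\Bcris\subset\BdR$ be Fontaine's rings \cite{Fon94}, with $\theta$ the residue map of $\BdR$. Fix a compatible system $\varepsilon\in R$ of primitive $p^n$-th roots of unity, and put $\mu=[\varepsilon]-1$ and $t=\log[\varepsilon]$.

Let $\gS=W[\![u]\!]$, and let $S$ be the $p$-adic completion of $W[u][\gamma_i(E):i\geq1]$. Both rings have a Frobenius with $\varphi(u)=u^p$. The map $u\mapsto[\underline\pi]$ gives $\varphi$-equivariant embeddings $\gS\subset W(R)$ and $S\subset\Acris$, with images fixed by $G_\infty$. Subrings of $\BdR$ carry the induced filtration. On $S$ and $\Acris$ this is the usual divided power filtration. The derivation $N=-u\frac{d}{du}$ of $S$ maps $\Fil^iS$ into $\Fil^{i-1}S$.

We use the following standard facts, in which $(B_0,B)$ is $(\gS,S)$ or $(W(R),\Acris)$.
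\begin{enumerate}
\item[(F1)] $B_0$ is $E$-adically complete, and $\Fil^iB_0=E^iB_0$.
\item[(F2)] $(i-1)!\,B\subseteq B_0+\Fil^iB$ for $i\geq1$. In particular $B=B_0+\Fil^rB$.
\item[(F3)] $\varphi(\Fil^iB)\subseteq p^iB$ for $i\leq p-1$, and $c=\varphi(E)/p$ is a unit of $S$.
\item[(F4)] $\gS\to S$ is a local map of local rings, and $u^{ep}\in pS$. Evaluation at $u=0$ is a $\varphi$-equivariant map $\ev:S\to W$.
\end{enumerate}

\begin{lemma}\label{closed}
We have $\bigcap_j(B_0+p^jB)=B_0$.
\end{lemma}

\begin{proof}
By (F2), an element $b$ of the intersection is congruent modulo $\Fil^iB$ to some $b_i\in B_0$, for every $i$. By (F1) the $b_i$ have an $E$-adic limit $b'\in B_0$, and $b-b'\in\bigcap_i\Fil^iB=0$.
\end{proof}

Let $I$ be the ideal of those $b\in\Bcris$ with $\theta(\varphi^n(b))=0$ for all $n\geq0$. By \cite[Proposition 5.1.3]{Fon94}, $I\cap W(R)=\mu W(R)$.

\begin{lemma}[{cf.\ \cite[Lemma 3.2.2]{Liu10}}]\label{mu}
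We have $I\cap W(R)[1/\mu]=\mu W(R)$.
\end{lemma}

\begin{proof}
If $b\in I$ and $\mu^nb\in W(R)$ with $n\geq0$, then $\mu^nb\in I\cap W(R)=\mu W(R)$. Now use descending induction on $n$.
\end{proof}

\subsection{Filtered $(\varphi,N)$-modules}

By \cite{CF00}, Fontaine's contravariant functor $\Vst$ is an anti-equivalence from weakly admissible filtered $(\varphi,N)$-modules to semi-stable representations. Recall that $D$ is weakly admissible if $t_H(D)=t_N(D)$ and $t_H(D')\leq t_N(D')$ for each subspace $D'$ stable under $\varphi$ and $N$. Here $t_H$ is the sum of the jumps of the filtration and $t_N$ is the sum of the slopes of $\varphi$, both with multiplicity.

Below, $D$ is always weakly admissible with $\Fil^0D_K=D_K$ and $\Fil^{r+1}D_K=0$. That is, $\Vst(D)$ has Hodge-Tate weights in $\{0,\ldots,r\}$.

\begin{defn}
$D$ is \emph{\'etale} if $\Fil^rD_K=D_K$. We call $D$ and $\Vst(D)$ \emph{unipotent} if $D$ has no nonzero weakly admissible \'etale quotient.
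\end{defn}

\section{$\gS$-modules and $S$-modules}

\subsection{Kisin modules}

A \emph{Kisin module} is a finite free $\gS$-module $\gM$ with a semi-linear map $\varphi:\gM\to\gM$ such that the span of $\varphi(\gM)$ contains $E^r\gM$. It gives a $G_\infty$-module $T_\gS(\gM)=\Hom_{\gS,\varphi}(\gM,W(R))$.

\begin{thm}[Fontaine, Kisin]\label{kisin}
Let $\gM$ be a Kisin module with basis $m_1,\ldots,m_d$.
\begin{enumerate}
\item $T_\gS(\gM)$ is free of rank $d$ over $\Zp$. For any basis $f_1,\ldots,f_d$ of it, the matrix $(\varphi(f_i(m_j)))$ lies in $\GL_d(W(R)[1/\mu])$.
\item The functor $T_\gS$ is fully faithful.
\item Each $G_\infty$-stable lattice in $T_\gS(\gM)[1/p]$ equals $T_\gS(\gN)$ for a Kisin module $\gN$ with $\gN[1/p]=\gM[1/p]$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[2.1.4, 2.1.12, 2.1.15]{Kis06}. Our $T_\gS$ agrees with the one there by \cite[B.1.8.3]{Fon90}. For the matrix in (1), see \cite[Theorem 3.2.2]{Liu07} or \cite[Lemma 4.26]{BMS18}.
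\end{proof}

\subsection{Breuil modules}

A \emph{Breuil module} is a finite free $S$-module $\M$ with a submodule $\Fil^r\M\supseteq\Fil^rS\cdot\M$ and a semi-linear map $\varphi:\M\to\M$, such that $\M/\Fil^r\M$ has no $p$-torsion and $\varphi(\Fil^r\M)$ spans $p^r\M$. Morphisms are $S$-linear maps respecting $\Fil^r$ and $\varphi$. We denote the category by $\Mod_S^\varphi$. Morphisms $\M\to\Acris$ are defined in the same way, and they form a $G_\infty$-module $\Tcris(\M)$.

On $\Fil^r\M$, $\Fil^rS$ and $\Fil^r\Acris$ we have the semi-linear maps
\[
\varphi_r=p^{-r}\varphi,\qquad \psi=c^{-r}\varphi_r,
\]
with values in $\M$, $S$ and $\Acris$ respectively. Thus $\varphi(E)^r\psi=\varphi$ and $\psi(E^rx)=\varphi(x)$. The \emph{slopes} of $\M$ are the slopes of the isocrystal $\M\otimes_{S,\ev}K_0$.

For a Kisin module $\gM$, let $\M_\gS(\gM)=S\otimes_{\varphi,\gS}\gM$, with Frobenius $\varphi\otimes\varphi$. Put
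\[
\iota=1\otimes\varphi:\M_\gS(\gM)\to S\otimes_\gS\gM,\qquad \Fil^r\M_\gS(\gM)=\iota^{-1}(\Fil^rS\otimes_\gS\gM).
\]
If $\iota(x)=\sum s_i\otimes m_i$, then $\varphi(x)=\sum\varphi(s_i)\otimes m_i$. So $\varphi$ is divisible by $p^r$ on $\Fil^r$. Let $\gM^*=\gS\otimes_{\varphi,\gS}\gM$. By (F1), $\iota$ maps $\gM^*\cap\Fil^r\M_\gS(\gM)$ onto $E^r\gM$, and hence
\begin{equation}\label{fixed}
\psi\bigl(\gM^*\cap\Fil^r\M_\gS(\gM)\bigr)=1\otimes\gM .
\end{equation}
It follows that $\M_\gS(\gM)$ is a Breuil module. There is a natural $G_\infty$-equivariant injection
\begin{equation}\label{compare}
T_\gS(\gM)\to\Tcris(\M_\gS(\gM)),\qquad f\mapsto\bigl(s\otimes m\mapsto s\,\varphi(f(m))\bigr).
\end{equation}
The image of $f$ respects $\Fil^r$ because it equals $(1\otimes f)\circ\iota$.

\subsection{Models and the contraction lemma}

\begin{defn}
A \emph{model} of a Breuil module $\M$ is the $\gS$-span of an $S$-basis of $\M$. If $C$ is $\M$ or $\Acris$ and $H\subseteq C$ is an $\gS$-submodule, we let $H^+$ be the $\gS$-span of $\psi(H\cap\Fil^rC)$. We put $H_0=H$ and $H_{n+1}=(H_n)^+$.
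\end{defn}

By \eqref{fixed}, $\gM^*$ is a model of $\M_\gS(\gM)$ with $(\gM^*)^+=\gM^*$. Also $W(R)^+=W(R)$, by (F1) and the bijectivity of $\varphi$ on $W(R)$.

\begin{lemma}\label{model}
Let $L$ be a model of $\M$, and $F=L\cap\Fil^r\M$. Then $\Fil^r\M=F+\Fil^rS\cdot L$, the $\gS$-module $F$ is free, and $\psi$ carries a basis of $F$ to a basis of $\M$. In particular $L^+$ is a model.
\end{lemma}

\begin{proof}
By (F2), $\M=L+\Fil^rS\cdot L$, which gives the first claim. The module $L/F$ embeds in $\M/\Fil^r\M$, so it has no $p$-torsion. By the Auslander--Buchsbaum formula over the two-dimensional regular local ring $\gS$, it has projective dimension at most $1$. Thus $F$ is free. It has the same rank as $L$, since $E^rL\subseteq F$.

For $s\in\Fil^rS$ and $x\in L$ we have $\psi(sx)=\psi(s)\psi(E^rx)$. So $\psi(F)$ and $\psi(\Fil^r\M)$ have the same $S$-span, namely $\M$. A basis of $F$ therefore goes to a generating set of the right cardinality, which is a basis.
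\end{proof}

\begin{lemma}[Contraction]\label{contraction}
Let $\M$ be a Breuil module whose slopes are all less than $r$. There is an integer $m\geq1$ with the following property. Let $(C,H)$ be either $\M$ with one of its models, or $(\Acris,W(R))$. Then for any morphism $f:\M\to C$, any model $L$ of $\M$ and any $j\geq0$,
\[
f(L)\subseteq H+p^jC\quad\Longrightarrow\quad f(L_m)\subseteq H_m+p^{j+1}C .
\]
\end{lemma}

\begin{proof}
Let $d$ be the rank of $\M$, and $\Lambda=\M\otimes_{S,\ev}W$. By the hypothesis on slopes, $p^r\varphi^{-1}$ is topologically nilpotent on $\Lambda[1/p]$. Choose $l\geq1$ with $p^{rl}\Lambda\subseteq p\,\varphi^l(\Lambda)$. We show that $m=epl$ works.

Take a basis $\be_0$ of $L$. Given a basis $\be_n$ of $L_n$, choose a basis $\be_nA_n$ of $L_n\cap\Fil^r\M$, with $A_n\in\Mat_d(\gS)$. By Lemma \ref{model}, $\be_{n+1}=\psi(\be_nA_n)$ is a basis of $L_{n+1}$. Put
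\[
\Pi_{n,i}=\varphi^i(A_n)\,\varphi^{i-1}(A_{n+1})\cdots\varphi(A_{n+i-1}).
\]
Iterating the relation $\varphi(E)^r\be_{n+1}=\varphi(\be_n)\varphi(A_n)$ gives
\[
\bigl(\varphi(E)\cdots\varphi^l(E)\bigr)^r\,\be_{n+l}=\varphi^l(\be_n)\,\Pi_{n,l}.
\]
At $u=0$ the left side has entries in $p^{rl}\Lambda\subseteq p\,\varphi^l(\Lambda)$, while $\varphi^l(\be_n)$ becomes a basis of $\varphi^l(\Lambda)$. So $\Pi_{n,l}$ has entries in the ideal $(p,u)$ of $\gS$, for every $n$. The matrix $\Pi_{0,m}$ is a product of $ep$ Frobenius twists of such matrices. Its entries therefore lie in $(p,u)^{ep}\subseteq pS$.

Now consider the $\gS$-modules $Q_n=C/H_n$. By (F2) we have $C=H_n+\Fil^rC$, so
\[
Q_n=\Fil^rC/(H_n\cap\Fil^rC).
\]
Thus $\psi$ induces a semi-linear map $\psi_n:Q_n\to Q_{n+1}$, defined on the whole of $Q_n$. Let $\bdelta_n\in Q_n^d$ be the class of $f(\be_n)$. Since $f(\be_{n+1})=\psi(f(\be_n)A_n)$, we get
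\[
\bdelta_{n+1}=\psi_n(\bdelta_nA_n)=\psi_n(\bdelta_n)\,\varphi(A_n),
\qquad\text{so}\qquad
\bdelta_m=(\psi_{m-1}\cdots\psi_0)(\bdelta_0)\,\Pi_{0,m}.
\]
By assumption $\bdelta_0\in p^jQ_0^d$. Hence $\bdelta_m$ is the class of $p^j\by\,\Pi_{0,m}$ for some $\by\in C^d$, and this vector lies in $p^{j+1}C^d$.
\end{proof}

\subsection{Descent from $S$ to $\gS$}

\begin{thm}\label{descent}
Let $\M$ be a Breuil module whose slopes are all less than $r$.
\begin{enumerate}
\item $\M\simeq\M_\gS(\gM)$ for some Kisin module $\gM$.
\item For any such $\gM$, the map \eqref{compare} is an isomorphism $T_\gS(\gM)\simeq\Tcris(\M)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For models $L$ and $L'$ put
\[
\operatorname{dist}(L,L')=\inf\{p^{-j}:\ j\geq0,\ L\subseteq L'+p^j\M\}.
\]
Suppose $L\subseteq L'+p^j\M$ with $j\geq1$. Any basis of $L$ is then congruent modulo $p^j\M$ to a tuple in $L'$. This tuple is a basis of $\M$, and so a basis of $L'$ because $\gS\to S$ is local. Hence $\operatorname{dist}$ is symmetric. It satisfies the ultrametric inequality, and it separates models by Lemma \ref{closed}. It is also complete: along a Cauchy sequence of models, the same observation lets us choose bases that converge $p$-adically to a basis of $\M$.

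By Lemma \ref{contraction} with $f=\mathrm{id}$, the map $L\mapsto L_m$ is a contraction. So it has a unique fixed point $L$. Since $L^+$ is a fixed point too, $L^+=L$.

Let $\gM=L\cap\Fil^r\M$, with the Frobenius $\varphi_\gM=E^r\psi$, which takes values in $E^rL\subseteq\gM$. By Lemma \ref{model}, $\gM$ is free, and
\[
\beta:S\otimes_{\varphi,\gS}\gM\to\M,\qquad s\otimes x\mapsto s\,\psi(x)
\]
is an isomorphism of $S$-modules that maps $\gM^*$ onto $L^+=L$. On $\gM^*$ we have $\iota=E^r\beta$. Thus $\iota(\gM^*)=E^rL\supseteq E^r\gM$, and $\gM$ is a Kisin module. Moreover, $y\in\gM^*$ lies in $\Fil^r\M_\gS(\gM)$ exactly when $\beta(y)\in\gM$. So $\beta$ identifies the two filtrations, by the first claim of Lemma \ref{model}. Finally, $\beta(1\otimes\varphi_\gM(x))=\psi(E^r\psi(x))=\varphi(\psi(x))$, so $\beta$ commutes with $\varphi$.

(2) Let $h\in\Tcris(\M)$. Both $\gM^*$ and $W(R)$ are fixed by $H\mapsto H^+$. So Lemma \ref{contraction} and induction give $h(\gM^*)\subseteq W(R)+p^j\Acris$ for all $j$. By Lemma \ref{closed}, $h(\gM^*)\subseteq W(R)$. Then $x\mapsto\varphi^{-1}(h(1\otimes x))$ is an element of $T_\gS(\gM)$ with image $h$.
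\end{proof}

\begin{rem}
We have not used that $p$ divides $\varphi_r(\Fil^{p+1}S)$. This divisibility enters the passage from $S$ to $\Sigma$ in \cite[Theorem 2.4.2]{Gao13} (version of May 2013). It requires $p>2$, since for $p=2$ the element $\varphi_1(\gamma_4(E))=c^4/3$ is a unit.
\end{rem}

\section{Strongly divisible lattices and unipotency}

\subsection{Strongly divisible lattices}

Following \cite{Bre97}, attach to $D$ the module $\D=S\otimes_WD$, with $\varphi=\varphi\otimes\varphi$ and $N=N\otimes1+1\otimes N$. Put $\Fil^0\D=\D$. Let $\Fil^{i+1}\D$ consist of the $x$ with $N(x)\in\Fil^i\D$ whose value at $u=\pi$ lies in $\Fil^{i+1}D_K$. Then $N\varphi=p\varphi N$ and $\Fil^iS\cdot\Fil^j\D\subseteq\Fil^{i+j}\D$.

Let $\Ast$ be the ring of series $\sum_{i\geq0}b_i\gamma_i(X)$ with $b_i\in\Acris$ tending $p$-adically to $0$. Such a series lies in $\Fil^n$ if $b_i\in\Fil^{n-i}\Acris$ for all $i\leq n$. The other structures are given by
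\[
\varphi(1+X)=(1+X)^p,\qquad N=(1+X)\frac{d}{dX},\qquad g(1+X)=\frac{g[\underline\pi]}{[\underline\pi]}(1+X)\quad(g\in G_K),
\]
and $\Ast$ is an $S$-algebra through $u\mapsto[\underline\pi](1+X)^{-1}$.

\begin{defn}
A \emph{quasi-strongly divisible lattice} in $\D$ is a $\varphi$-stable $S$-submodule $\M$ with $\M[1/p]=\D$ that is a Breuil module for $\Fil^r\M=\M\cap\Fil^r\D$. It is \emph{strongly divisible} (of weight $r$) if also $N(\M)\subseteq\M$.
\end{defn}

Morphisms of strongly divisible lattices are $S$-linear maps respecting $\Fil^r$, $\varphi$ and $N$. The maps $\M\to\Ast$ with these properties form a $G_K$-module $\Tst(\M)$.

\begin{thm}[Breuil]\label{breuil}
There is a functorial $G_K$-equivariant identification
\[
\Vst(D)=\Hom_{S,\Fil^\bullet,\varphi,N}(\D,\Ast[1/p]).
\]
If $\M\subset\D$ is strongly divisible, then $\Tst(\M)$ is the lattice of those $v\in\Vst(D)$ with $v(\M)\subseteq\Ast$.
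\end{thm}

\begin{proof}
See \cite{Bre97} and \cite[\S2.2]{Bre02}.
\end{proof}

\begin{rem}
One may ask only that $\varphi(\Fil^r\M)\subseteq p^r\M$ in the definition of a strongly divisible lattice. One may also define these lattices abstractly, without reference to $D$, as the objects of a category $\Mod_S^{\varphi,N}$. By \cite[Theorem 2.2.3]{Bre02}, all three definitions give the same category.
\end{rem}

\begin{prop}[Kisin, Liu]\label{rational}
For every $D$ there are a Kisin module $\gM$ and an isomorphism $\M_\gS(\gM)[1/p]\simeq\D$ respecting $\varphi$ and $\Fil^r$.
\end{prop}

\begin{proof}
This is \cite[Corollary 3.2.3]{Liu08}. We recall the argument, to make clear that it does not need the standing restrictions on $p$ and $r$ in that paper.

Let $\mathcal O\subset S[1/p]$ be the ring of analytic functions on the open unit disc over $K_0$. The element $\lambda=\prod_{n\geq0}\varphi^n(E/E(0))$ of $\mathcal O$ is $E$ times a unit of $S[1/p]$. Kisin attaches to $D$ a Kisin module $\gM$ and a derivation $\nabla:\mathcal O\otimes_\gS\gM\to\lambda^{-1}\mathcal O\otimes_\gS\gM$ over $N$, with $\nabla\varphi=p\varphi\nabla$ \cite[1.2.15, 1.3.8, 1.3.13]{Kis06}. (In his notation $\nabla=\lambda^{-1}N_\nabla$.)

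Use $\iota$ to view $\M_\gS(\gM)[1/p]$ as the span of $\varphi(\gM)$ in $S[1/p]\otimes_\gS\gM$, with the induced filtration. It is stable under $\nabla$, because $\varphi(\lambda)$ is a unit. Also $\nabla$ lowers the filtration by at most one, because its pole at $E$ is simple. By \cite[Th\'eor\`eme 6.1.1]{Bre97}, such a module comes from a filtered $(\varphi,N)$-module. The latter is the fibre at $u=0$, with the filtration read off at $u=\pi$ through the unique $\varphi$-equivariant section. This is also how $D$ is recovered from $\gM$ in \cite[1.2.5--1.2.8]{Kis06}.
\end{proof}

\subsection{Unipotency}

\begin{defn}
A Breuil module $\M$ is \emph{\'etale} if $\Fil^r\M=\M$. It is \emph{unipotent} if there is no sequence $0\to\M'\to\M\to\M''\to0$ in $\Mod_S^\varphi$, exact on modules and on $\Fil^r$, with $\M''$ nonzero and \'etale.
\end{defn}

\begin{prop}\label{slopes}
For a quasi-strongly divisible lattice $\M\subset\D$, the following are equivalent:
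\begin{enumerate}
\item the slopes of $D$, which are those of $\M$, are all less than $r$;
\item $D$ is unipotent;
\item $\M$ is unipotent.
\end{enumerate}
\end{prop}

\begin{proof}
A weakly admissible \'etale quotient $D''$ of $D$ has $t_N(D'')=r\dim D''$. If $\M''$ is an \'etale quotient of $\M$, then $\varphi_r$ has an invertible matrix on $\M''$, so the quotient isocrystal $D''=\M''\otimes_{S,\ev}K_0$ of $D$ satisfies the same equality. Under (1) this forces $D''=0$. Hence (1) implies (2) and (3).

Suppose that (1) fails. The part $D'\subset D$ of slopes less than $r$ is $N$-stable, because $N$ lowers slopes. For $D''=D/D'\neq0$, weak admissibility gives
\[
r\dim D''\leq t_N(D'')\leq t_H(D'')\leq r\dim D''.
\]
So $r$ is the only slope and the only filtration jump of $D''$. Thus $D''$ is weakly admissible and \'etale, and (2) fails.

Let $F''\subseteq\M''$ be the images of $\Fil^r\M\subseteq\M$ in $S\otimes_WD''$. Let $\Lambda=\ev(\M'')$, a lattice in $D''$, and write $\varphi_r=p^{-r}\varphi$ on all of $S\otimes_WD''$. Since $\varphi_r(F'')$ spans $\M''$, we have $\Lambda=\varphi_r(\ev F'')\subseteq\varphi_r(\Lambda)$. As $\varphi_r$ has slope $0$ on $D''$, it follows that $\varphi_r(\Lambda)=\Lambda=\ev(F'')$.

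If $s\in S[1/p]$ and $\ev(s)=0$, then $\varphi^n(s)\to0$, because $u^{p^n}\to0$ in $S$. Hence $\varphi_r^n(x-\ev x)\to0$ for $x\in\M''$. For large $n$, therefore, $\varphi_r^n$ maps a finite generating set of $\M''$ into $S\otimes_W\Lambda$. Since $\M''$ lies in the span of $\varphi_r^n(\M'')$, we get $\M''\subseteq S\otimes_W\Lambda$. Nakayama's lemma now gives $F''=\M''=S\otimes_W\Lambda$. So $(\M'',F'',\varphi)$ is a nonzero \'etale Breuil module.

It remains to see that the kernel $\M'$ of $\M\to\M''$ is a Breuil module for the induced filtration. It is free because $S$ is local, and $\M'/\Fil^r\M'$ has no $p$-torsion. Lift a basis of $\M''$ to a tuple $\by$ in $\Fil^r\M$. Then $\varphi_r(\by)$ also lifts a basis of $\M''$, so
\[
\Fil^r\M=\Fil^r\M'\oplus S\by,\qquad \M=\M'\oplus S\varphi_r(\by).
\]
Thus $\varphi_r(\Fil^r\M')$ spans $\M'$, and (3) fails.
\end{proof}

We can now state the theorem of Gao \cite[Theorem 3.2.5]{Gao13}.

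\begin{thm}[Main Theorem]\label{main}
For every prime $p$, the functor $\Tst$ is an anti-equivalence from unipotent strongly divisible lattices of weight $p-1$ to $G_K$-stable $\Zp$-lattices in unipotent semi-stable representations of $G_K$ with Hodge-Tate weights in $\{0,\ldots,p-1\}$.
\end{thm}

\section{Proof of the main theorem}

By Proposition \ref{slopes}, a strongly divisible lattice is unipotent exactly when its representation is. So the functor in Theorem \ref{main} is well defined. In this section $D$ is unipotent of dimension $d$, and $V=\Vst(D)$. Theorem \ref{descent} then applies to every quasi-strongly divisible lattice in $\D$.

\subsection{Full faithfulness}

Let $q:\Ast[1/p]\to\Bcris$ be the constant term. It is $S$-linear and respects $\varphi$, the filtration and the action of $G_\infty$.

\begin{lemma}\label{stcris}
Let $\M\subset\D$ be quasi-strongly divisible. Then $v\mapsto q\circ v$ identifies $V$ with $\Tcris(\M)[1/p]$ as a $G_\infty$-module. If $N(\M)\subseteq\M$, it identifies $\Tst(\M)$ with $\Tcris(\M)$.
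\end{lemma}

\begin{proof}
On $\Ast$ we have $N(N-1)\cdots(N-i+1)=(1+X)^i(d/dX)^i$. So for $v\in V$ and $x\in\D$,
\[
v(x)=\sum_{i\geq0}qv\bigl(N(N-1)\cdots(N-i+1)x\bigr)\,\gamma_i(X).
\]
Hence $v\mapsto qv$ is injective. It is bijective because $\Tcris(\M)$ has rank $d$, by Theorems \ref{descent} and \ref{kisin}(1). If $\M$ is $N$-stable, the same formula shows that $v(\M)\subseteq\Ast$ exactly when $qv(\M)\subseteq\Acris$.
\end{proof}

\begin{prop}\label{ff}
$\Tst$ is fully faithful on unipotent strongly divisible lattices.
\end{prop}

\begin{proof}
Let $\M\subset\D$ and $\M'\subset\D'$ be two such lattices. By Theorem \ref{descent} and Lemma \ref{stcris}, they come from Kisin modules $\gM$ and $\gM'$ with $T_\gS(\gM)=\Tst(\M)$ and $T_\gS(\gM')=\Tst(\M')$. By Theorem \ref{kisin}(1), the maps $qv$ for $v\in\Tst(\M')$ have no common kernel on $\D'$. This gives faithfulness.

Let $\alpha:\Tst(\M')\to\Tst(\M)$ be $G_K$-equivariant. By Theorem \ref{kisin}(2), $\alpha$ comes from a map $\gM\to\gM'$, and so from a morphism of Breuil modules $f:\M\to\M'$. By the full faithfulness of $\Vst$, it also comes from a map $f':\D\to\D'$ commuting with $N$. For all $v\in\Tst(\M')$ we have $qv\circ f=q\,\alpha(v)=qv\circ f'$ on $\M$. Hence $f=f'|_\M$. So $f$ commutes with $N$, and $\Tst(f)=\alpha$.
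\end{proof}

\subsection{Monodromy and essential surjectivity}

\begin{prop}\label{monodromy}
Let $\M=\M_\gS(\gM)$ be a quasi-strongly divisible lattice in $\D$. If the lattice $T=\Tcris(\M)\subset V$ is $G_K$-stable, then $N(\M)\subseteq\M$.
\end{prop}

\begin{proof}
Take a basis $(m_j)$ of $\gM$ and let $\be=(1\otimes m_j)$. Write $N^i(\be)=\be N_i$ with $N_i\in\Mat_d(S[1/p])$. Take a basis $(v_i)$ of $T$, and write $g(v_i)=\sum_j\rho(g)_{ij}v_j$, so that $\rho(g)\in\GL_d(\Zp)$. By Theorems \ref{descent}(2) and \ref{kisin}(1), the matrix $P=(qv_i(1\otimes m_j))$ lies in $\GL_d(W(R)[1/\mu])$. The ring $W(R)[1/\mu]$ is $G_K$-stable, so
\[
U_g:=P^{-1}\rho(g)^{-1}g(P)\in\GL_d(W(R)[1/\mu])\qquad(g\in G_K).
\]
Define $a=a(g)\in\Zp$ by $g(\underline\pi)=\varepsilon^{-a}\underline\pi$.

\smallskip
\noindent\textbf{Part 1.} We show that
\begin{equation}\label{taylor}
U_g-1=\sum_{i\geq1}\frac{(at)^i}{i!}N_i\ \in\ \mu\Mat_d(W(R)),
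\end{equation}
where the sum is taken over $\BdR$.

Let $\bd=(d_j)$ be a basis of $D$. Write $N(\bd)=\bd N_D$ with $N_D\in\Mat_d(K_0)$ nilpotent, and $\be=\bd Z$ with $Z\in\GL_d(S[1/p])$. Put $Y=(v_i(d_j))$ and $\ell=\log(1+X)\in\Ast$. Since $N(Y)=YN_D$ and $N(\ell)=1$, the matrix $Y\exp(-\ell N_D)$ is killed by $N$ and so equals its constant term. Thus $Y=q(Y)\exp(\ell N_D)$.

Now $g(\ell)=\ell-at$. Applying $q$ to $g(Y)=\rho(g)Y$ therefore gives $g(q(Y))=\rho(g)\,q(Y)\exp(atN_D)$. View $Z$ as a matrix over $\Bcris$ through $S\subset\Acris$. Then $P=q(Y)Z$, and hence
\[
U_g=Z^{-1}\exp(atN_D)\,g(Z)\in\Mat_d(\Bcris).
\]
The matrices $\theta(\varphi^n(Z))$ have entries in $K$, so $g$ fixes them. As $t\in I$, it follows that $U_g-1$ has entries in $I$. By Lemma \ref{mu} they lie in $\mu W(R)$.

Next, $g(u)=u\exp(-at)$ in $\BdR$, so $g(s)=\sum_{i\geq0}\gamma_i(at)N^i(s)$ for $s\in K_0[u]$. This extends to $s\in S[1/p]$, since $S[1/p]=K_0[u]+\Fil^nS[1/p]$ for all $n$. Substitute this series for $g(Z)$. The Leibniz rule gives $ZN_i=\sum_j\binom ijN_D^{\,j}N^{i-j}(Z)$, and \eqref{taylor} follows.

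\smallskip
\noindent\textbf{Part 2.} We show that
\begin{equation}\label{approx}
N(\M)\subseteq\M+\Fil^rS\cdot\D .
\end{equation}
Let $J=\Fil^r\BdR$. Modulo $J$ we have $t/\mu\equiv\sum_{i=0}^{r-1}(-\mu)^i/(i+1)$, and this sum is a unit of $W(R)$ because $r<p$. So dividing \eqref{taylor} by $t$ gives
\[
\sum_{i=1}^{r}a(g)^i\,\frac{t^{i-1}}{i!}N_i\in\Mat_d(W(R)+J)\qquad\text{for all }g\in G_K .
\]
The Eisenstein polynomial $x^p-\pi$ is irreducible over $K$, so $a(g)$ takes every value modulo $p$. Choose $g_1,\ldots,g_r$ with $a(g_j)\equiv j\pmod p$. The Vandermonde matrix $(a(g_j)^i)_{1\leq i,j\leq r}$ is invertible over $\Zp$. Solving for the term $i=1$, we find $N_1\in\Mat_d(W(R)+J)$.

The rings $\gS/E^r$ and $W(R)/E^r$ have no $p$-torsion. The map between them is injective modulo $p$, where it becomes $k[u]/u^{er}\to R/\underline\pi^{er}$. Hence an element of $S[1/p]/\Fil^r=(\gS/E^r)[1/p]$ whose image in $\BdR/J=(W(R)/E^r)[1/p]$ lies in $W(R)/E^r$ already lies in $\gS/E^r$. So $N_1$ has entries in $\gS+\Fil^rS[1/p]$, which proves \eqref{approx}.

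\smallskip
\noindent\textbf{Part 3.} Let $n\geq0$ be minimal with $N(\M)\subseteq p^{-n}\M$, and suppose that $n\geq1$. Take $x\in\Fil^r\M$. By \eqref{approx}, $N(x)=y+z$ with $y\in\M$ and
\[
z\in\Fil^rS\cdot\D\cap p^{-n}\M=p^{-n}\Fil^rS\cdot\M .
\]
Both $EN(x)$ and $Ez$ lie in $\Fil^r\D$, so $Ey\in\Fil^r\M$. By (F3),
\[
N(\varphi_r(x))=p^{1-r}\varphi(y+z)=c^{-1}\varphi_r(Ey)+p^{1-r}\varphi(z)\in p^{1-n}\M .
\]
The elements $\varphi_r(x)$ span $\M$, so $N(\M)\subseteq p^{1-n}\M$. This contradicts the choice of $n$. Hence $n=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{main}]
By Proposition \ref{ff}, only essential surjectivity remains. Let $T$ be a $G_K$-stable lattice in a unipotent $V=\Vst(D)$. Proposition \ref{rational} gives a Kisin module $\gM$ such that $\M=\M_\gS(\gM)$ is a quasi-strongly divisible lattice in $\D$. By Theorem \ref{descent}(2) and Lemma \ref{stcris},
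\[
T_\gS(\gM)[1/p]=\Tcris(\M)[1/p]=V
\]
as $G_\infty$-modules, and these identifications depend only on $\gM[1/p]$. By Theorem \ref{kisin}(3), we may change $\gM$ inside $\gM[1/p]$ so that $T_\gS(\gM)=T$. Then $\Tcris(\M)=T$, by Theorem \ref{descent}(2) again. Proposition \ref{monodromy} shows that $\M$ is strongly divisible. It is unipotent by Proposition \ref{slopes}, and $\Tst(\M)=T$ by Lemma \ref{stcris}.
\end{proof}

\end{document}
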